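# Koszul self-duality for topological manifolds and stratified spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malin proved that the right module of discs in a tame, smooth, framed manifold is Koszul self-dual. We remove all three hypotheses and also allow singularities: self-duality holds for all topological manifolds and all conically smooth stratified spaces, with arbitrary tangential structure. It comes from one symmetric pairing, defined from the operad alone. As consequences, the self-duality of $E_n$ can be made equivariant for the full homotopy automorphism group $\mathrm{Aut}(E_n)$, and the Swiss-cheese operad is Koszul self-dual in spectra.

## 1. Introduction

Write $K$ for Koszul duality of operads and right modules in spectra. The best previous results I know of are these.

* Ching and Salvatore [CS] constructed an $O(n)$-equivariant equivalence $\Sigma^\infty_+E_n\simeq s_nK(\Sigma^\infty_+E_n)$. It lifts results of Getzler–Jones [GJ] and Fresse [F].
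* Malin [M1] constructed a compatible equivalence
$$\Sigma^\infty_+E_M\simeq s_{(n,n)}K(\Sigma^\infty E_{M^+})\tag{1}$$
for tame, smooth, framed $n$-manifolds $M$. In [M2] he gave a second proof under the same hypotheses.
* Hoefel and Livernet [HL] proved that the homology of the Swiss-cheese operad is Koszul.

To my knowledge, the following results are new. Section 2 states them precisely.

1. Equivalence (1) holds for **every topological manifold**, once the suspension is twisted by the tangent sphere. The manifold need not be framed, orientable or smoothable. With compact supports it need not be tame.
2. It holds for **every conically smooth stratified space**, although such spaces need not satisfy Poincaré duality. The corresponding coloured operads, including the Swiss-cheese operad, are Koszul self-dual.
3. The operad $E_n$ is Koszul self-dual **equivariantly for $\mathrm{Aut}(E_n)$**, not only for $O(n)$.
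4. The Pontryagin–Thom equivalence, which is conditional in [M1], holds in this generality.

The main new construction is a kernel $\Phi$ built from cospans in the operad. We identify it with the Thom space of the diagonal of the Ran space, and then prove Alexander duality there.

That Koszul duality should be Verdier duality on the Ran space is an idea of Lurie [HA, §5.5]. It was developed for algebras in [Mat] and [AF2]. Pairings supported on the diagonal of a Ran space appear in [G], and Verdier duality on stratified spaces in [V]. The idea of making a suspended trivial module into an $E_n$-coalgebra is taken from [M2]. General Koszul duality equivalences for modules are now available [B]. None of these duality theorems is used below.

I use the coendomorphism model of $K$, as [M2] does. I do not compare the resulting equivalences with the particular point-set zigzags of [CS] and [M1].

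**Conventions.** Categories, limits and colimits are $\infty$-categorical. We write $\mathrm{map}$ for mapping spectra and $h_x$ for representable presheaves. A presheaf of spaces is regarded as a presheaf of spectra through $\Sigma^\infty_+$. The quotient $B/A$ means the cofibre of $\Sigma^\infty_+A\to\Sigma^\infty_+B$.

## 2. Definitions and results

### 2.1 Geometric input

The word *manifold* refers to an object of one of two settings. All manifolds are Hausdorff and second countable.

* **(T)** Topological $n$-manifolds without boundary, with spaces of open embeddings.
* **(S)** Conically smooth stratified spaces [AFT1], with spaces of conically smooth open embeddings. Examples are smooth manifolds with corners and locally finite graphs.

A *basic* is $\mathbb R^d\times C(Z)$, where $C(Z)$ is the open cone on a compact stratified space. In (T) the only basic is $\mathbb R^n=\mathbb R^n\times C(\emptyset)$. The *centre* of a basic is its origin, and its *central stratum* is $\mathbb R^d$. Every point of a manifold has arbitrarily small basic neighbourhoods centred at it.

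A *multidisc* is a finite, possibly empty, disjoint union of basics. Multidiscs span a full subcategory $\mathsf{Disk}$. Let $M^\flat$ be the disjoint union of the strata of $M$, so that $M^\flat=M$ in (T). Let $F(M^\flat,N)$ be the space of injections of a finite set $N$ into $M^\flat$.

We use three known facts.

**(G1)** An endomorphism in $\mathsf{Disk}$ that is surjective on $\pi_0$ is an equivalence. After passing to a power that preserves components, this is the Kister–Mazur theorem [AF1, Theorem 2.3] or [AFT1, Theorem 4.3.1].

**(G2)** Evaluation at centres identifies the $\infty$-groupoid of objects $x\in\mathsf{Disk}_{/M}$ with a bijection $N\cong\pi_0x$ with $F(M^\flat,N)$. This is natural in $N$ and in open embeddings. In particular, the core (maximal subgroupoid) of $\mathsf{Disk}_{/M}$ is
$$\mathrm{Conf}(M)=\coprod_{k\ge0}F(M^\flat,k)/\Sigma_k .$$
See [AF1, Lemma 2.12], whose proof does not use that paper's finiteness convention, and [AFT2, Lemma 2.21]. See also [KSW, §5].

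**(SvK)** [HA, Theorem A.3.1] Let $p\mapsto O_p$ be a monotone map from a poset $P$ to the open subsets of a topological space $Y$. If $\{p:y\in O_p\}$ is weakly contractible for each $y\in Y$, then $\operatorname{colim}_PO_p\simeq Y$.

### 2.2 Disc categories

A **disc category** is a small category $\mathcal D$ with a functor $\pi_0:\mathcal D\to\mathrm{Fin}$, such that each slice $\mathcal D_{/z}$ is equivalent over $\mathrm{Fin}$ to $\mathsf{Disk}_{/U}$ for some multidisc $U$. The *arity* $|z|$ is the cardinality of $\pi_0z$. Let $d(z)$ be the sum of the dimensions of the central strata of $U$.

A functor over $\mathrm{Fin}$ is *étale* if it is a right fibration, that is, if it induces equivalences on slices. We call $\mathcal D$ *monoidal* if $\mathcal D$ and $\pi_0$ are symmetric monoidal and the product $\sqcup:\mathcal D\times\mathcal D\to\mathcal D$ is étale.

A **$\mathcal D$-manifold** is a manifold $M$ with an étale functor $q:\mathsf{Disk}_{/M}\to\mathcal D$.

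The main examples are as follows.

* $\mathsf{Disk}$ is a monoidal disc category, and *every* manifold is a $\mathsf{Disk}$-manifold.
* The categories $\mathsf{Disk}^B_n$ of [AF1] and $\mathsf{Disk}(\mathcal B)$ of [AFT2], for any tangential structure, are monoidal disc categories. Manifolds with that structure are $\mathcal D$-manifolds.
* For framings one obtains the monoidal envelope of the unital operad $E_n$ [AF1, Remark 2.10].
* Each $\mathsf{Disk}_{/M}$ is a disc category.

Let $\mathcal C\subset\mathcal D$ be the wide subcategory of morphisms that are surjective on $\pi_0$. For a monoidal envelope, this discards the nullary operations. The category of **right modules** is
$$\mathrm{Mod}=\mathrm{Fun}(\mathcal C^{op},\mathrm{Sp}).$$
It carries Day convolution when $\mathcal D$ is monoidal. For étale $q$, the left Kan extension $q_!$ of modules is computed by colimits over the fibres of $q$.

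By (G1), the non-invertible morphisms into $x$ form a subpresheaf $\partial h_x\subset h_x$ on $\mathcal C$. The *trivial module* at $x$ is $T_x=h_x/\partial h_x$. The **Koszul duals** of $\mathcal C$ and of a module $F$ are
$$K\mathcal C(x,y)=\mathrm{map}(T_y,T_x),\qquad KF(x)=\mathrm{map}(F,T_x).$$
For $E_n$, the $T_x$ are the tensor powers of the trivial module $1$. Thus $K\mathcal C$ is the PROP of $K(\Sigma^\infty_+E_n)=\mathrm{CoEnd}(1)$, as in [M2].

For a $\mathcal D$-manifold $M$, put $E_M=q_!\mathbb S$. Its value at $x$ is the suspension spectrum of the space of structured embeddings $x\to M$. For compact $L\subset M$, put
$$E_{M|L}=\operatorname{cofib}\big(\operatorname{colim}_U h_{qU}\to E_M\big),\qquad E_{M^+}=\lim_LE_{M|L}.$$
Here $U$ runs over the multidiscs in $M$ having a component disjoint from $L$, ordered by $\pi_0$-surjective inclusion. By Lemma 1 below, $E_{M|L}$ is the module of configurations modulo those with a point outside $L$.

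Call $M$ **tame** if there are a proper map $\rho:M\to[0,\infty)$ and a continuous stratum-preserving action of $\mathbb R_{>0}$ with $\rho(\lambda m)=\lambda\rho(m)$. The following are tame:

* compact manifolds, with $\rho=0$;
* interiors of compact topological manifolds with boundary, by scaling a collar;
* multidiscs, with $\rho=\max(|v|,r)$, where $v\in\mathbb R^d$ and $r$ is the cone coordinate.

In the second case $E_{M^+}$ is the module of configurations modulo those meeting a collar (see §6), as in [M1].

### 2.3 The kernel

Call a cospan $x\to z\leftarrow y$ in $\mathcal D$ *balanced* if $\pi_0x$ and $\pi_0y$ have the same image in $\pi_0z$. Let $\mathcal Q(x,y)=\mathcal D_{x/}\times_{\mathcal D}\mathcal D_{y/}$ be the category of cospans. Let $\mathcal Q^{\ne}(x,y)$ be the full subcategory of unbalanced ones. Define
$$\boxed{\ \Phi(x,y)=|\mathcal Q(x,y)|\,/\,|\mathcal Q^{\ne}(x,y)|\ }$$

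Here is the functorial form of this definition. Let $\mathcal Q$ be the category of all cospans, with the morphisms whose two outer components lie in $\mathcal C$. The projection $\pi:\mathcal Q\to\mathcal C\times\mathcal C$ is a cartesian fibration with fibres $\mathcal Q(x,y)$.

A morphism out of a balanced cospan has balanced target. So there is a presheaf $\delta$ on $\mathcal Q$ equal to $\mathbb S$ on balanced cospans and $0$ on the others, namely the quotient of the terminal presheaf by the sieve $\mathcal Q^{\ne}$. Then
$$\Phi=\pi_!\delta:\ \mathcal C^{op}\times\mathcal C^{op}\to\mathrm{Sp}.$$
This functor is symmetric in its two variables. A functor $q:\mathcal D'\to\mathcal D$ over $\mathrm{Fin}$ induces a map $(q\times q)_!\Phi'\to\Phi$.

Put $\Phi_x=\Phi(x,-)\simeq\Phi(-,x)$, and define
$$\mathbb D:\mathrm{Mod}^{op}\to\mathrm{Mod},\qquad \mathbb DF(x)=\mathrm{map}(F,\Phi_x).$$
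A pairing $F\boxtimes G\to\Phi$ is the same as a map $F\to\mathbb DG$, and also the same as a map $G\to\mathbb DF$. By Yoneda, $\mathbb Dh_x\simeq\Phi_x$.

### 2.4 Results

**Theorem A (operads).** *Let $\mathcal D$ be a disc category.*

1. *There are spectra $\sigma_x\simeq S^{d(x)}$ and equivalences $\Phi_x\simeq\sigma_x\otimes T_x$, natural for equivalences of pairs $(\mathcal D,x)$. Hence $\mathbb DF(x)\simeq\sigma_x\otimes KF(x)$.*
2. *The functor $x\mapsto\Phi_x$ induces equivalences*
$$\Sigma^\infty_+\mathcal C(x,y)\xrightarrow{\ \simeq\ }\mathrm{map}(\Phi_y,\Phi_x)\simeq\sigma_x\otimes\sigma_y^{-1}\otimes K\mathcal C(x,y).$$
3. *If $\mathcal D$ is monoidal, this functor $\mathcal C^{op}\to\mathrm{Mod}$ is symmetric monoidal.*

**Theorem B (manifolds).** *Let $M$ be any $\mathcal D$-manifold.*

1. *There are equivalences of right modules*
$$E_M\simeq\operatorname{colim}_L\mathbb DE_{M|L},\qquad E_{M^+}\simeq\mathbb DE_M .$$
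*They identify the map induced by an open inclusion with the dual of its collapse map, and conversely.*
2. *If $M$ is tame, then $E_M\simeq\mathbb DE_{M^+}$. That is,*
$$E_M(x)\simeq\sigma_x\otimes K(E_{M^+})(x)$$
*as right modules, compatibly with Theorem A.*
3. *If $M$ is compact, the duality $E_M\simeq\mathbb DE_M$ is symmetric and is equivariant for all automorphisms of $q:\mathsf{Disk}_{/M}\to\mathcal D$. For $\mathcal D=\mathsf{Disk}$ in (T), it is therefore equivariant for the topological group $\mathrm{Homeo}(M)$.*

For framed $n$-manifolds, $\sigma_x=(S^n)^{\otimes|x|}$ and B(2) is formula (1).

**Corollary C.** *There is an $\mathrm{Aut}(E_n)$-equivariant equivalence of reduced operads in spectra*
$$\Sigma^\infty_+E_n\simeq\mathrm{CoEnd}(\sigma)\otimes K(\Sigma^\infty_+E_n),$$
*where $\sigma\simeq S^n$ is the unreduced suspension of $E_n(2)$ with its induced action.*

Let $SC_n$ be the two-coloured operad of framed discs $\mathfrak c$ and half-discs $\mathfrak o$, without nullary operations. This is the Swiss-cheese operad in the version that has a unary operation $\mathfrak c\to\mathfrak o$.

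**Corollary D.** *There is an equivalence of coloured operads*
$$\Sigma^\infty_+SC_n\simeq\mathrm{CoEnd}(S^n\otimes T_{\mathfrak c},\ S^{n-1}\otimes T_{\mathfrak o}).$$
*So $SC_n$ is its own Koszul dual after suspending the two colours $n$ and $n-1$ times.*

**Corollary E.** *For $\mathcal D$-manifolds $M$ and $M'$ with $M'$ tame, there is an equivalence*
$$\mathrm{map}(E_M,E_{M'})\simeq\mathrm{map}(E_{M'^+},E_{M^+})$$
*that takes open inclusions to their collapse maps.*

## 3. The kernel is the Thom space of the diagonal

Fix $M$. Write $\mathcal C_M$, $\mathcal Q_M$ and $\Phi^M$ for the constructions above applied to $\mathsf{Disk}_{/M}$.

Let $X=\mathrm{Ran}(M)$ be the space of finite subsets of $M$ with the Hausdorff metric, with $\emptyset$ as an isolated point. It has a basis of open sets
$$\langle U\rangle=\{A\subset U: A\text{ meets every component of }U\},$$
indexed by the multidiscs $U\subset M$. We have $\langle U\rangle\subset\langle V\rangle$ exactly when $U\subset V$ and this inclusion is surjective on $\pi_0$.

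Let $Y=\mathrm{Conf}(M)$. It is a disjoint union of topological manifolds without boundary, and there is a continuous bijection $Y\to X$. For $\mathcal W\subset X^r$, write $\mathcal W^\flat\subset Y^r$ for its preimage.

By (G2), a presheaf of spaces on $\mathcal C_M^r$ restricts on the core to a space over $Y^r$. Call this its *total space*. Taking total spaces preserves colimits and detects equivalences. By (G2) applied to $U$, the total space of $h_U$ is $\langle U\rangle^\flat$, naturally in $U$.

For open $\mathcal W\subset X^r$, define
$$e(\mathcal W)=\operatorname*{colim}_{\langle U_1\rangle\times\dots\times\langle U_r\rangle\subset\mathcal W}h_{U_1}\boxtimes\dots\boxtimes h_{U_r}.$$
For an open pair, put $e(\mathcal W,\mathcal W')=e(\mathcal W)/e(\mathcal W')$.

**Lemma 1.** *The total space of $e(\mathcal W)$ is $\mathcal W^\flat$, naturally in $\mathcal W$. Consequently $e(X^r)$ is terminal. Moreover, $e$ takes directed unions to colimits, Mayer–Vietoris squares to pushouts, and products of open sets to external products.*

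*Proof.* The basic open sets inside $\mathcal W$ that contain a given point form a nonempty, downward directed poset. So (SvK) gives the first claim. The others can be checked on total spaces. ∎

**Lemma 2.** *Let $\Delta\subset X^2$ be the diagonal. The map $\pi_!\mathbb S\to\Phi^M$ is equivalent to the quotient map*
$$e(X^2)\to e(X^2,X^2\setminus\Delta).$$
*This identification is compatible with exchanging the factors and with open inclusions of manifolds.*

*Proof.* Let $P$ be the poset of triples $(U,I,J)$, where $U\subset M$ is a multidisc and $I,J\subset\pi_0U$. Put $(U,I,J)\le(U',I',J')$ if $U\subset U'$ and $I',J'$ are the images of $I,J$. Let $P^{\ne}$ consist of the triples with $I\ne J$. Write $U_I$ for the union of the components in $I$.

Fix $(A,B)\in X^2$. A triple with $(A,B)\in\langle U_I\rangle\times\langle U_J\rangle$ is determined by $U$, and every multidisc with centres $A\cup B$ gives one. So these triples form a nonempty, downward directed poset. If $A\ne B$, so do those among them in $P^{\ne}$. Also, $\langle U_I\rangle\times\langle U_J\rangle$ misses $\Delta$ when $I\neq J$. Applying (SvK) to total spaces gives
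$$\operatorname*{colim}_{P}h_{U_I}\boxtimes h_{U_J}\simeq e(X^2),\qquad \operatorname*{colim}_{P^{\ne}}h_{U_I}\boxtimes h_{U_J}\simeq e(X^2\setminus\Delta).\tag{2}$$

On the other hand, a terminal presheaf is the colimit of the representables. Hence
$$\Phi^M=\Big(\operatorname*{colim}_{\mathcal Q_M}h_x\boxtimes h_y\Big)\Big/\Big(\operatorname*{colim}_{\mathcal Q_M^{\ne}}h_x\boxtimes h_y\Big).$$
Define $\gamma(U,I,J)=(U_I\to U\leftarrow U_J)$. It suffices to show that $\gamma:P\to\mathcal Q_M$ and $\gamma:P^{\ne}\to\mathcal Q_M^{\ne}$ are cofinal. By Quillen's Theorem A, we must show that $\operatorname{colim}_p\mathrm{Map}(c,\gamma p)$ is contractible for each object $c$ of the target.

Let $c=(x\to z\leftarrow y)$ and $N=\pi_0z$. Let $N_1,N_2\subset N$ be the images of $\pi_0x$ and $\pi_0y$. Since $U_I$ and $U_J$ are unions of components of $U$, the space $\mathrm{Map}(c,\gamma(U,I,J))$ consists of the components of $\mathrm{Map}_{/M}(z,U)$ that carry $N_1$ onto $I$ and $N_2$ onto $J$. By (G2), it is the homotopy fibre at $z$ of the open inclusion
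$$\{f\in F(U^\flat,N): f(N_1)\in\langle U_I\rangle,\ f(N_2)\in\langle U_J\rangle\}\ \subset\ F(M^\flat,N).$$

These open sets satisfy the hypothesis of (SvK) over $P$, by the argument above applied to multidiscs with centres $f(N)$. If $N_1\ne N_2$, they also satisfy it over $P^{\ne}$. Colimits of spaces commute with homotopy fibres over a fixed base, so the required colimits are contractible.

The functor $\gamma$ and the maps (2) commute with exchanging the factors and with open inclusions. ∎

The second projection $Y^2\setminus\Delta\to Y$ is a fibre bundle (Fadell–Neuwirth), so its fibres are its homotopy fibres. Lemma 2 therefore gives:

**(∗)** *If $U\subset M$ is a multidisc with set of centres $A$, then the restriction of $\Phi^M(-,U)$ to the core $Y$ is the fibrewise cofibre of $Y\setminus\{A\}\to Y$.*

## 4. Base change and the shape of the kernel

**Lemma 3.** *Let $q:\mathcal D'\to\mathcal D$ be an étale functor of disc categories, and let $y'\in\mathcal D'$. Then the natural map $q_!\Phi'_{y'}\to\Phi_{qy'}$ is an equivalence.*

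*Proof.* **Case 1: $q$ is induced by an open inclusion $M'\subset M$.** Write $Y'\subset Y$ for the configuration spaces. By (∗), the map is induced on cores by the inclusion of pairs
$$(Y',Y'\setminus\{A\})\to(Y,Y\setminus\{A\})$$
over $Y$. It is an equivalence because the open sets $Y'$ and $Y\setminus\{A\}$ cover $Y$.

**Case 2: $q$ is the projection $p_y:\mathcal D_{/y}\to\mathcal D$, and $y'=\mathrm{id}_y$.** Fix $x$. Write $\mathcal A=\mathcal Q(x,y)$ and $\mathcal A^{\ne}=\mathcal Q^{\ne}(x,y)$. Both map to $\mathcal D_{y/}$. For $g:y\to z$, form the comma categories over $g$ and put
$$H(g)=|\mathcal A_{/g}|\,/\,|\mathcal A^{\ne}_{/g}|.$$
The functor $g\mapsto|\mathcal A_{/g}|$ is the left Kan extension of the constant point along $\mathcal A\to\mathcal D_{y/}$. Its colimit is therefore $|\mathcal A|$. The same holds for $\mathcal A^{\ne}$, so $\operatorname{colim}H=\Phi(x,y)$.

An object of $\mathcal A_{/g}$ is a cospan $x\to w\leftarrow y$ with a map $w\to z$ under $y$. Composition defines a functor from $\mathcal A_{/g}$ to the space $\mathcal D(x,z)$. Its fibre over $f$ is the category of cospans from $f$ to $g$ in $\mathcal D_{/z}$. Hence
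$$H(g)=\big(p_{z!}\Phi^{\mathcal D_{/z}}_g\big)(x).$$

For a morphism $z\to z'$, the functor $\mathcal D_{/z}\to\mathcal D_{/z'}$ is equivalent to one induced by an open inclusion of multidiscs. By Case 1, $H$ inverts every morphism. Since $\mathcal D_{y/}$ is weakly contractible, $H(\mathrm{id}_y)\to\operatorname{colim}H$ is an equivalence, as required.

**General case.** Use $\mathcal D'_{/y'}\simeq\mathcal D_{/qy'}$, apply Case 2 to both $\mathcal D'$ and $\mathcal D$, and conclude by two-out-of-three. ∎

**Proof of Theorem A(1).** Let $G=\Phi^{\mathcal D_{/x}}_{\mathrm{id}_x}$, and define $\sigma_x=G(\mathrm{id}_x)$. Choose an equivalence $\mathcal D_{/x}\simeq\mathsf{Disk}_{/U}$ and apply (∗) with $M=U$.

It follows that $G$ vanishes on every object not equivalent to $\mathrm{id}_x$. The component of $A$ in $\mathrm{Conf}(U)$ is the product $\mathbb R^{d(x)}$ of the central strata. So
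$$\sigma_x\simeq\mathbb R^{d(x)}/(\mathbb R^{d(x)}\setminus0)\simeq S^{d(x)}.$$

The presheaf $\partial h_{\mathrm{id}_x}$ is a colimit of representables at objects where $G$ vanishes. So the Yoneda map $\sigma_x\otimes h_{\mathrm{id}_x}\to G$ factors uniquely through $\sigma_x\otimes T_{\mathrm{id}_x}$. The resulting map is an objectwise equivalence. Now apply $p_{x!}$, and use Lemma 3 and $p_{x!}T_{\mathrm{id}_x}=T_x$. The maps constructed do not depend on the choice of $U$. ∎

We record a consequence.

**(∗∗)** *If $F\to F'$ is an equivalence in arities $\le k$, then so is $\mathbb DF'\to\mathbb DF$.*

Indeed, the objects of arity $>k$ form a sieve in $\mathcal C$. So the cofibre of $F\to F'$ is built under colimits and shifts from the $h_y$ with $|y|>k$. For $|x|\le k<|y|$, we have $\mathbb Dh_y(x)=\Phi(x,y)=0$ by A(1).

**Proof of Theorem A(3).** The category $\mathcal Q$ and the functor $\pi$ are symmetric monoidal. A disjoint union of cospans is balanced exactly when each summand is. So $\delta$ is symmetric monoidal, already as a functor to pointed sets with values $S^0$ and $*$.

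Thus $\Phi=\pi_!\delta$ is a commutative algebra for Day convolution. Equivalently, $x\mapsto\Phi_x$ is lax symmetric monoidal [HA, §2.2.6]. Its structure maps are induced by disjoint union of cospans.

The kernel of the disc category $\mathcal D\times\mathcal D$ is $\Phi\boxtimes\Phi$. The structure map $\Phi_x\otimes\Phi_y\to\Phi_{x\sqcup y}$ is therefore the map of Lemma 3 for the étale functor $\sqcup$. The unit map is the map of Lemma 3 for $*=\mathcal D_{/\emptyset}\to\mathcal D$. Both are equivalences. ∎

## 5. Alexander duality on the Ran space

Let $(M,q)$ be a $\mathcal D$-manifold. For open pairs in $X$, put $E(\mathcal V,\mathcal V')=q_!e(\mathcal V,\mathcal V')$ and $E(\mathcal V)=E(\mathcal V,\emptyset)$. Then
$$E(X)=E_M,\qquad E(\langle U\rangle)=h_{qU},\qquad E(X,X\setminus\mathrm{Ran}\,L)=E_{M|L}.$$

Suppose $(\mathcal U,\mathcal U')$ and $(\mathcal V,\mathcal V')$ are open pairs with $\mathcal U\cap\mathcal V'=\mathcal U'\cap\mathcal V=\emptyset$. Their product pair is contained in $(X^2,X^2\setminus\Delta)$. So Lemmas 1 and 2 give a pairing
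$$E(\mathcal U,\mathcal U')\boxtimes E(\mathcal V,\mathcal V')\to(q\times q)_!\Phi^M\to\Phi.\tag{3}$$
These pairings are symmetric, and they form a cocone on the poset of all such pairs of pairs.

Write $\mathcal V^\perp=X\setminus\overline{\mathcal V}$. For an open pair $\mathsf V=(\mathcal V,\mathcal V')$, put $\mathsf V^\perp=(\mathcal V'^\perp,\mathcal V^\perp)$. Whenever $\mathsf V_0\subset\mathsf V_1$, the pairing (3) gives a map $E(\mathsf V_1^\perp)\to\mathbb DE(\mathsf V_0)$, coherently in both pairs. By the end formula for natural transformations [GHN, Proposition 5.1], these define a natural map
$$\beta_{\mathsf V}:E(\mathsf V^\perp)\to\mathbb DE(\mathsf V).$$

Let $C(\mathsf V)$ be its cofibre, and put $C(\mathcal V)=C(\mathcal V,\emptyset)$. The cofibre sequences of pairs, applied to the source and target of $\beta$, give
$$C(X,\mathcal V)\simeq\operatorname{fib}\big(C(X)\to C(\mathcal V)\big),\tag{4}$$
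naturally in $\mathcal V$.

For closed $\mathcal Z\subset X$, put $\check C(\mathcal Z)=\operatorname{colim}_{\mathcal V\supset\mathcal Z}C(\mathcal V)$. The sets $\mathcal V^\perp$ have directed union $X\setminus\mathcal Z$. So $\check C(\mathcal Z)$ is the cofibre of
$$E(X,X\setminus\mathcal Z)\to\operatorname*{colim}_{\mathcal V\supset\mathcal Z}\mathbb DE(\mathcal V).\tag{5}$$
Call $\mathcal Z$ *bounded* if $\mathcal Z\subset\mathrm{Ran}\,L$ for some compact $L\subset M$.

**Theorem 4.** *The map (5) is an equivalence for every bounded closed set $\mathcal Z$.*

*Proof.* **Step 1: Mayer–Vietoris.** For arbitrary closed sets $\mathcal Z_1,\mathcal Z_2$ there is a fibre sequence
$$\check C(\mathcal Z_1\cup\mathcal Z_2)\to\check C(\mathcal Z_1)\oplus\check C(\mathcal Z_2)\to\check C(\mathcal Z_1\cap\mathcal Z_2).$$
For the source of (5), this is Lemma 1. For the target, take the filtered colimit of the Mayer–Vietoris sequences for neighbourhoods $\mathcal V_i\supset\mathcal Z_i$. The sets $\mathcal V_1\cup\mathcal V_2$ are cofinal among neighbourhoods of the union. The sets $\mathcal V_1\cap\mathcal V_2$ are cofinal among neighbourhoods of the intersection, because $X$ is normal. Note also that $\check C(\emptyset)=0$.

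**Step 2: continuity.** For a downward directed family of compact sets,
$$\operatorname{colim}_i\check C(\mathcal Z_i)\simeq\check C\big(\textstyle\bigcap_i\mathcal Z_i\big).$$
For the source of (5), this is Lemma 1. For the target, it holds because every neighbourhood of the intersection contains some $\mathcal Z_i$.

**Step 3: points.** Let $A\in X$. Choose a multidisc $U'$ with centres $A$, with its radial function $\rho$. Put $U=\{\rho<\varepsilon\}$. As $\varepsilon$ varies, the sets $\langle U\rangle$ form a neighbourhood basis of $A$. So, to prove $\check C(\{A\})=0$, it suffices to show that
$$\beta:E(X,\langle U\rangle^\perp)\to\mathbb Dh_{qU}=\Phi_{qU}$$
is an equivalence.

This map is $q_!$ of the corresponding map for $\mathsf{Disk}_{/M}$, followed by the equivalence of Lemma 3. So we may assume $q$ is the identity. Then $\beta$ evaluates the pairing at $\mathrm{id}_U$, which is the point $A$ of the total space $\langle U\rangle^\flat$. By (∗), $\beta$ is induced on cores by the inclusion of pairs
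$$(Y,\ Y\setminus\overline{\langle U\rangle})\to(Y,\ Y\setminus\{A\}).$$

On $\langle U'\rangle^\flat$, put $\mu(B)=\max_B\rho$, with $\mu(\emptyset)=0$. Then $\overline{\langle U\rangle}=\{\mu\le\varepsilon\}$ and $\{A\}=\{\mu=0\}$. By excision, it suffices to show that $\{\mu>\varepsilon\}\to\{\mu>0\}$ is a weak equivalence. This holds because scaling up moves any compact subset of the target into the source, and preserves the source.

**Step 4: compact sets of finite dimension.** We show that $\check C(\mathcal Z)=0$ for compact $\mathcal Z$ of finite small inductive dimension $m$. We use induction on $m$, starting with the empty set.

Suppose $0\ne a\in\pi_j\check C(\mathcal Z)(x)$. By Step 2 and Zorn's lemma, there is a minimal closed $\mathcal Z'\subset\mathcal Z$ on which $a$ is nonzero. By Step 3, $\mathcal Z'$ has at least two points.

Choose a nonempty open $O\subset\mathcal Z'$ with $\overline O\ne\mathcal Z'$ and $\dim\partial O<m$. Then $\check C(\partial O)=0$ by induction, and Step 1 gives
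$$\check C(\mathcal Z')\simeq\check C(\overline O)\oplus\check C(\mathcal Z'\setminus O).$$
By minimality, $a$ vanishes in both summands. This is a contradiction.

**Step 5: bounded sets.** Let $X_{\le k}$ be the closed set of configurations with at most $k$ points, and let $X_{>k}$ be its complement. We claim that
$$\check C(\mathcal Z)\to\check C(\mathcal Z\cap X_{\le k})$$
is an equivalence in arities $\le k$.

For the source of (5), this is Lemma 1. In the target, (∗∗) lets us replace each $\mathcal V$ by $\mathcal V\cup X_{>k}$. After this replacement, the neighbourhoods of $\mathcal Z$ and of $\mathcal Z\cap X_{\le k}$ give the same directed family. This proves the claim.

Now let $\mathcal Z\subset\mathrm{Ran}\,L$. The set $\mathrm{Ran}\,L\cap X_{\le k}$ is compact, being a continuous image of $\coprod_{i\le k}L^i$. Since $L$ is covered by finitely many basics, this set is covered by countably many compact subsets of $Y$ of uniformly bounded dimension. Each of them embeds in $X$. By the countable closed sum theorem [HW, Theorem III 2], $\mathcal Z\cap X_{\le k}$ has finite dimension.

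So Step 4 gives $\check C(\mathcal Z)=0$ in arities $\le k$, for every $k$. ∎

## 6. Proofs of the remaining results

**Proof of Theorem B(1).** Compact sets $L$ that are the closure of their interior $\mathring L$ are cofinal, so we use only these. Put
$$\mathcal U_L=\mathrm{Ran}\,\mathring L,\qquad\mathcal V_L=X\setminus\mathrm{Ran}\,L.$$
Then $\mathcal U_L^\perp=\mathcal V_L$ and $\mathcal V_L^\perp=\mathcal U_L$. So $\beta$ gives maps, natural in $L$,
$$a_L:E_{\mathring L}\to\mathbb DE_{M|L},\qquad b_L:E_{M|L}\to\mathbb DE_{\mathring L}.$$
They are the two adjoints of one pairing (3). Their cofibres are $C(X,\mathcal V_L)$ and $C(\mathcal U_L)$.

Let $L$ be contained in the interior of $L'$. We claim that the transition maps between these cofibres are null.

* The map $C(\mathcal U_{L'})\to C(\mathcal U_L)$ factors through $\check C(\mathrm{Ran}\,L)$, which is zero by Theorem 4.
* Let $\mathcal Z=X\setminus\mathcal U_{L'}$. Then $X=\mathcal Z\cup\mathrm{Ran}\,L'$. Both $\mathrm{Ran}\,L'$ and its intersection with $\mathcal Z$ are bounded. Step 1 and Theorem 4 therefore give $C(X)\simeq\check C(\mathcal Z)$. Since $\mathcal V_{L'}\subset\mathcal Z\subset\mathcal V_L$, formula (4) shows that $C(X,\mathcal V_L)\to C(X,\mathcal V_{L'})$ factors through $\operatorname{fib}(C(X)\to\check C(\mathcal Z))=0$.

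Choose an exhaustion of $M$ by such sets, each in the interior of the next. It is cofinal, so $\operatorname{colim}_La_L$ and $\lim_Lb_L$ are equivalences. Since $E_M=\operatorname{colim}_LE_{\mathring L}$, these are the two asserted equivalences.

Now let $M\subset M'$ be open and $L\subset M$. The open sets $\mathrm{Ran}\,M$ and $\mathrm{Ran}\,M'\setminus\mathrm{Ran}\,L$ cover $\mathrm{Ran}\,M'$. So $E_{M|L}\to E_{M'|L}$ is an equivalence by Lemma 1. The inverses of these equivalences define the collapse map. By the naturality in Lemma 2, they identify the maps $a_L,b_L$ for $M$ with those for $M'$. This is the asserted compatibility. ∎

**Proof of Theorem B(2).** Take $L_t=\{\rho\le t\}$ for $t>0$, and put $\mu(B)=\max_B\rho$ on $Y$. Then $\mathcal U_{L_t}^\flat=\{\mu<t\}$ and $\mathcal V_{L_t}^\flat=\{\mu>t\}$.

By scaling, as in Step 3, the inclusions $\{\mu<t\}\to Y$ and $\{\mu>t'\}\to\{\mu>t\}$ for $t'>t$ are weak equivalences. So the systems $E_{\mathring L_t}$ and $E_{M|L_t}$ are constant, with values $E_M$ and $E_{M^+}$.

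By B(1), both adjoints of the pairing $E_M\boxtimes E_{M^+}\to\Phi$ are equivalences:
$$a:E_M\xrightarrow{\simeq}\mathbb DE_{M^+},\qquad b:E_{M^+}\xrightarrow{\simeq}\mathbb DE_M.\tag{6}$$
∎

**Proof of Theorem B(3).** Take $L=M$. By Lemma 2, the presheaf of spaces $\pi_!(*)$ on $\mathcal C_M\times\mathcal C_M$ is terminal. The pairing is obtained from $\mathbb S\simeq\pi_!\mathbb S\to\Phi^M$ by applying $(q\times q)_!$ and mapping to $\Phi$. This description is symmetric and uses only the functor $q$ over $\mathrm{Fin}$. ∎

**Proof of Theorem A(2) and Corollary E.** By the symmetry of $\Phi$, the functor $\mathbb D$ is adjoint to itself, with unit $\eta_F:F\to\mathbb D\mathbb DF$. Call $F$ *reflexive* if $\eta_F$ is an equivalence. In that case
$$\mathbb D:\mathrm{map}(G,F)\to\mathrm{map}(\mathbb DF,\mathbb DG)\simeq\mathrm{map}(G,\mathbb D\mathbb DF)\tag{7}$$
is an equivalence for every $G$. Retracts of reflexive modules are reflexive.

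In (6) we have $a=\mathbb Db\circ\eta$. So the module of a tame manifold is reflexive. Taking $F=E_{M'}$ and $G=E_M$ in (7), and using B(1), proves Corollary E.

For $y\in\mathcal D$, the functor $\mathsf{Disk}_{/U}\simeq\mathcal D_{/y}\to\mathcal D$ makes a multidisc $U$ into a tame $\mathcal D$-manifold. Its module is $E_U=\Sigma^\infty_+\mathcal D(-,y)$. On $\mathcal C$, this module splits according to the image in $\pi_0y$, and the summand with full image is $h_y$. So $h_y$ is reflexive. Taking $F=h_y$ and $G=h_x$ in (7) proves A(2). ∎

**The twisting sphere.** Let $c\in\mathcal D$ satisfy $\mathcal D_{/c}\simeq\mathsf{Disk}_{/\mathbb R^n}$. We compute $\sigma_c$ from the cospans from $\mathrm{id}_c$ to itself in $\mathcal D_{/c}$.

The category of all such cospans has a terminal object, so it is weakly contractible. Among the unbalanced ones, the inclusion of the jointly $\pi_0$-surjective cospans has a right adjoint, which discards the unused components. Every object of arity one in $\mathcal D_{/c}$ is terminal. So the jointly surjective unbalanced cospans form the groupoid of objects of arity two with ordered components. Thus $\sigma_c$ is naturally the unreduced suspension of this groupoid.

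For the envelope of $E_n$, the groupoid is $E_n(2)$. For topological discs it is $F(\mathbb R^n,2)$ with its action of $\mathrm{Homeo}(\mathbb R^n)$, so the twist is the tangent spherical fibration.

**Proof of Corollary C.** Let $\mathcal D$ be the envelope of the unital operad $E_n$, with generating object $c$. By A(3), $\Phi_c$ is a coalgebra over the reduced operad $E_n$. By A(2), the corresponding map of operads
$$\Sigma^\infty_+E_n\to\mathrm{CoEnd}(\Phi_c)$$
is an equivalence. Since $\sigma_c$ is invertible, A(1) identifies the target with
$$\mathrm{CoEnd}(\sigma_c\otimes T_c)\simeq\mathrm{CoEnd}(\sigma_c)\otimes K(\Sigma^\infty_+E_n).$$

The objects $\mathcal Q$, $\delta$, $\Phi$ and $T_c$, and all the maps just used, were constructed functorially from the symmetric monoidal functor $\mathcal D\to\mathrm{Fin}$. Geometry was used only to check that these maps are equivalences. So the construction is $\mathrm{Aut}(E_n)$-equivariant. The action on $\sigma_c$ was identified above. The unital and reduced versions of $E_n$ have the same automorphism space by [HKK]. ∎

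**Proof of Corollary D.** Apply Theorem A in setting (S) to the monoidal disc category of framed discs and half-discs [AFT2]. The central stratum of $\mathbb R^n$ has dimension $n$. That of $\mathbb R^{n-1}\times C(*)$ has dimension $n-1$. ∎

## References

* [AF1] D. Ayala, J. Francis, *Factorization homology of topological manifolds*, J. Topol. 8 (2015).
* [AF2] D. Ayala, J. Francis, *Poincaré/Koszul duality*, Comm. Math. Phys. 365 (2019).
* [AFT1] D. Ayala, J. Francis, H. L. Tanaka, *Local structures on stratified spaces*, Adv. Math. 307 (2017).
* [AFT2] D. Ayala, J. Francis, H. L. Tanaka, *Factorization homology of stratified spaces*, Selecta Math. 23 (2017).
* [B] M. Blans, *Koszul duality and Morita categories*, arXiv:2608.27450.
* [CS] M. Ching, P. Salvatore, *Koszul duality for topological $E_n$-operads*, arXiv:2002.03878.
* [F] B. Fresse, *Koszul duality of $E_n$-operads*, Selecta Math. 17 (2011).
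* [G] D. Gaitsgory, *The Atiyah–Bott formula for the cohomology of the moduli space of bundles on a curve*, arXiv:1505.02331.
* [GHN] D. Gepner, R. Haugseng, T. Nikolaus, *Lax colimits and free fibrations in ∞-categories*, Doc. Math. 22 (2017).
* [GJ] E. Getzler, J. D. S. Jones, *Operads, homotopy algebra and iterated integrals for double loop spaces*, arXiv:hep-th/9403055.
* [HA] J. Lurie, *Higher Algebra*, 2017.
* [HKK] G. Horel, M. Krannich, A. Kupers, *Two remarks on spaces of maps between operads of little cubes*, Higher Structures 9 (2025).
* [HL] E. Hoefel, M. Livernet, *On the spectral sequence of the Swiss-cheese operad*, arXiv:1209.6122.
* [HW] W. Hurewicz, H. Wallman, *Dimension Theory*, Princeton, 1941.
* [KSW] E. Karlsson, C. Scheimbauer, T. Walde, *Assembly of constructible factorization algebras*, arXiv:2403.19472.
* [M1] C. Malin, *Koszul self duality of manifolds*, arXiv:2305.06964.
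* [M2] C. Malin, *One-point compactifications of configuration spaces and the self duality of the little disks operad*, Algebr. Geom. Topol. 25 (2025), 4163–4184.
* [Mat] T. Matsuoka, *Koszul duality for locally constant factorization algebras*, arXiv:1409.6945.
* [V] M. Volpe, *Verdier duality on conically smooth stratified spaces*, arXiv:2206.02728.
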